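\documentclass[10pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CS}{Cappell-Shaneson }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization}{Organization of the paper}
\numberwithin{equation}{section}

\begin{document}

\title{Ideal classes and counterexamples to Gompf's conjecture}
\author{Claude}
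\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R60, 11R16, 11R29}

\begin{abstract}
Gompf conjectured that any two Cappell-Shaneson matrices are related by similarities and by certain moves which preserve the associated homotopy 4-spheres. Kim and Yamada verified this for traces between $-64$ and $69$. We show that the conjecture is false. We give an explicit infinite family of pairwise inequivalent matrices, and we prove that the conjecture fails for all but finitely many traces. In fact, outside a set of similarity classes of density zero, no two classes are equivalent. We also find the growth exponent of every equivalence class: it contains $H^{1+o(1)}$ of the $H^{3+o(1)}$ similarity classes with $|\mathrm{trace}|\leq H$.
\end{abstract}

\maketitle

\section{Introduction}

The smooth 4-dimensional Poincar\'e conjecture asserts that no homotopy 4-sphere is exotic. For decades its main test cases were the homotopy 4-spheres of Cappell and Shaneson \cite{CS}; see \cite[Section~10]{Survey} for a recent account. For these the expectation is the following.

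\begin{conjecture}\label{conj:CS}
No \CS homotopy $4$-sphere is exotic.
\end{conjecture}

Gompf \cite{G2} showed that Conjecture~\ref{conj:CS} would follow from a purely arithmetic statement, Conjecture~\ref{conj:Gompf} below. We prove that this statement is false, and that it fails for almost every matrix. We begin with the work that led to it.

\subsection{Historical background}

A \emph{\CS matrix} is an integral $3\times3$ matrix $A$ with $\det A=\det(A-I)=1$. Surgery on the zero section of the mapping torus of $A\colon\R^3/\Z^3\to\R^3/\Z^3$, with framing $\epsilon\in\Z_2$, produces a homotopy 4-sphere $\Sigma_A^\epsilon$. If $A$ has trace $n$, its characteristic polynomial is
\[f_n(x)=x^3-nx^2+(n-1)x-1.\]
By work of Aitchison and Rubinstein \cite{AR}, each similarity class of trace $n$ contains a matrix
\[X_{c,d,n}=\begin{bmatrix}0&-f_n(c)/d&(c-1)(n-c-1)\\0&c&d\\1&0&n-c\end{bmatrix},\qquad d\mid f_n(c).\]
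They also identified these similarity classes with the elements of the finite ideal class monoid $C(\Z[\Theta_n])$, where $f_n(\Theta_n)=0$. The principal class corresponds to $A_{n-2}=X_{1,1,n}$. The spheres of this family were shown to be standard by handle calculus, in the papers of Akbulut and Kirby \cite{AK}, Aitchison and Rubinstein \cite{AR}, Gompf \cite{G1} and Akbulut \cite{Ak}.

Using fishtail neighborhoods, Gompf \cite{G2} then proved that replacing $X_{c,d,n}$ by $X_{c,d,n+kd}$, $k\in\Z$, does not change the pair of spheres. The equivalence relation generated by these replacements and by similarity is called \emph{Gompf equivalence}.

\begin{conjecture}[{\cite[Conjecture~3.6]{G2}}]\label{conj:Gompf}
The Gompf equivalence class of $A_0$ contains all \CS matrices.
\end{conjecture}

Gompf verified this for traces $-6\leq n\leq 9$ and $n=11$. Kim and Yamada \cite{KY} found a symmetry $n\leftrightarrow5-n$ of the problem and extended the range to $-64\leq n\leq69$. Improving a result of Earle, they also treated the matrices $X_{c,d,c+2}$ with $0\leq c\leq94$ \cite[Section~7]{KY}. Iwaki \cite{Iw} obtained further infinite families equivalent to $A_0$. To our knowledge, no two \CS matrices were known to be inequivalent. The difficulty is that a similarity class contains infinitely many matrices $X_{c,d,n}$, and a chain of equivalences may pass through arbitrarily large traces. Several chains in \cite{KY} do climb before they descend.

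\subsection{Main results}

Define the \emph{height} and the \emph{minimum} of a \CS matrix $A$ by
\[T(A)=\bigl|\tr A-\tfrac52\bigr|,\qquad \nu(A)=\min_{0\neq v\in\Z^3}\bigl|\det(v,Av,A^2v)\bigr|.\]
Both are similarity invariants. Our first result is an obstruction to Gompf equivalence.

\begin{theoremalpha}\label{thm:A}
Let $A$ be a \CS matrix with $T(A)\geq10^{12}$ and $\nu(A)>3T(A)$. If $A'$ is Gompf equivalent to $A$ but not similar to $A$, then $T(A')>T(A)$. In particular, $A$ is not Gompf equivalent to $A_0$, and two matrices satisfying these hypotheses are Gompf equivalent only if they are similar.
\end{theoremalpha}

The hypotheses can be checked by hand for certain matrices in Earle's family.

\begin{corollaryalpha}\label{cor:B}
Conjecture~\ref{conj:Gompf} is false. For $m\geq10^5$, the \CS matrices
\[L_m=\begin{bmatrix}0&7m^2+5m+1&7m^3+5m^2+8m+2\\0&7m^3+5m^2+8m+3&7m^4+5m^3+15m^2+5m+7\\1&0&2\end{bmatrix}\]
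lie in pairwise distinct Gompf equivalence classes, none of which contains $A_0$.
\end{corollaryalpha}

Such matrices are in fact typical.

\begin{theoremalpha}\label{thm:C}
There are $|n|^{2+o(1)}$ similarity classes of \CS matrices of trace $n$. For every $\eta>0$, all but $O_\eta(|n|^{1+\eta})$ of them satisfy the hypotheses of Theorem~\ref{thm:A}. Consequently, Conjecture~\ref{conj:Gompf} holds for only finitely many traces, and the number of Gompf equivalence classes containing a matrix of trace $n$ is asymptotic to $\#C(\Z[\Theta_n])$ as $|n|\to\infty$.
\end{theoremalpha}

Thus there are $H^{3+o(1)}$ similarity classes of height at most $H$. About $2H$ of them are given by the matrices $A_n$. Our last result shows that the whole equivalence class of $A_0$ has the same growth exponent as this one family.

\begin{theoremalpha}\label{thm:D}
Every Gompf equivalence class contains $H^{1+o(1)}$ similarity classes of height at most $H$, as $H\to\infty$.
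\end{theoremalpha}

Here is the idea of the proof of Theorem~\ref{thm:A}. Each of Gompf's moves is made along a vector $v$, and changes the trace by a multiple of the norm $|\det(v,Av,A^2v)|$. A chain of moves which climbs and then descends therefore has, at its peak, two vectors of norm at most $2T$. Unless there is a covector of very small norm, we show that two such vectors are in a special relative position, and we call them \emph{partners}. We then show that the absence of partners and of small covectors propagates along a chain starting at $A$. Such a chain can only climb.

The main arithmetic input is that $\Theta_n$ and $\Theta_n-1$ are both units; these orders were studied by Ennola \cite{En}. The method of analyzing small norms by multiplying with explicit units was used by Lemmermeyer and Peth\H{o} \cite{LP} for the simplest cubic fields. The final induction is a ping-pong argument, in the spirit of Cohn's work \cite{Co} on elementary matrices over imaginary quadratic rings. No computer calculation is used.

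\begin{remark}
Our results do not say that any \CS sphere is exotic. They show that a proof of Conjecture~\ref{conj:CS} needs diffeomorphisms beyond those supplied by Gompf equivalence. We have not optimized the constant $10^{12}$, and we do not know the least height at which Conjecture~\ref{conj:Gompf} fails.
\end{remark}

\begin{organization}
Section~\ref{sec:prelim} describes Gompf equivalence in terms of vectors and introduces partners. Section~\ref{sec:small} contains three propositions on vectors and covectors of small norm. Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:false}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:count}. In Section~\ref{sec:transpose} we observe that transposition does not preserve Gompf equivalence.
\end{organization}

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a \CS matrix of trace $n$ and height $T$. A \emph{vector} is a nonzero integral column, and a \emph{covector} is a nonzero integral row. We write $[x,y,z]$ for the determinant of three columns, and $v\wedge w$ for the row representing $x\mapsto[v,w,x]$. Since $\det(-I)=-1$, similarity over $\operatorname{SL}(3;\Z)$ and over $\operatorname{GL}(3;\Z)$ agree.

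\subsection{\CS matrices and norms}

The polynomial $f_n$ is irreducible, since $f_n(\pm1)$ is odd. Hence $A$ preserves no rational line or plane, and the \emph{norms}
\[N(v)=|[v,Av,A^2v]|,\qquad N^*(\phi)=|\det(\phi,\phi A,\phi A^2)|\]
of a vector $v$ and a covector $\phi$ are positive integers. They are the indices of $\Z[A]v$ and $\phi\,\Z[A]$ in $\Z^3$. The minimum of $N$ is $\nu(A)$. We denote the minimum of $N^*$ by $\nu^*(A)$, so that $\nu^*(A)=\nu(A^{\mathsf t})$.

The \emph{content} of $v$ is the greatest common divisor of the entries of $v\wedge Av$. It is the index of $\Z v+\Z Av$ in the lattice of integral points of its plane. We call $v$ \emph{admissible} if its content is $1$; such a vector is primitive. A \emph{unit} is a matrix $E\in\operatorname{GL}(3;\Z)$ commuting with $A$, and the vectors $Ev$ are the \emph{associates} of $v$. Units preserve norms and contents.

Consider the units
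\[U_1=A^{-1},\qquad U_2=(I-A)^{-1},\qquad U_3=A.\]
None has a rational eigenvalue, and $f_n(A)=0$ gives
\begin{equation}\label{eq:sum}
U_1+U_2+U_3=(n-1)I.
\end{equation}
Let $\mathcal B$ be the set of the six matrices $B^{\pm1}$ in the following table.
\[\begin{array}{c|c|c|c}
B&B^{-1}&\tr B&\tr B^{-1}\\\hline
A=U_3&U_1&n&n-1\\
A-I=U_3-I&-U_2&n-3&2-n\\
I-A^{-1}=I-U_1&I-U_2&4-n&5-n
\end{array}\]
Each $B\in\mathcal B$ has determinant $1$ and satisfies $\Z[B]=\Z[A]$. So norms can be computed with $B$ in place of $A$.

\subsection{Gompf equivalences as moves along vectors}\label{subsec:moves}

For an admissible vector $v$, put
\[\Delta_v\,x=x+[v,Av,x]\,(Av-v).\]
A \emph{move along $v$} replaces $A$ by $\Delta_v^kA$ for some integer $k\neq0$. In a basis $(v,u,Av)$ of $\Z^3$, we have
\begin{equation}\label{eq:standard}
A=\begin{bmatrix}0&*&*\\0&c&d\\1&*&n-c\end{bmatrix},\qquad \Delta_v=\Delta^{\pm1},\qquad\Delta=\begin{bmatrix}1&-1&0\\0&1&0\\0&1&1\end{bmatrix},
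\end{equation}
and $N(v)=|d|$. Conversely, the first basis vector is admissible for any matrix of this shape. By \cite[Remarks~2.9 and~2.15]{KY}, this matrix $A$ is similar to $X_{c,d,n}$, the matrix $\Delta^kA$ is similar to $X_{c,d,n+kd}$, and these similarity classes depend on $c$ only modulo $d$. Thus Gompf equivalence is generated by similarities and moves, which is how it is defined in \cite{G2}.

\begin{lemma}\label{lem:moves}
Let $A'=\Delta_v^kA$ be obtained by a move along $v$.
\begin{enumerate}
\item $A'v=Av$ and $A'^{-1}v=A^{-1}v$. The vector $v$ is admissible for $A'$, with the same norm and the same matrix $\Delta_v$. In particular, $A$ is obtained from $A'$ by a move along $v$.
\item $T(A)+T(A')\geq|k|N(v)$.
\item If $E$ is a unit, then $\Delta_{Ev}^kA$ is similar to $\Delta_v^{\pm k}A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\Delta_v$ fixes $v$ and $Av$, and that $N(v)=|[A^{-1}v,v,Av]|$. Part (2) holds because the traces differ by $\pm kN(v)$. Part (3) follows from $\Delta_{Ev}=E\Delta_v^{\det E}E^{-1}$.
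\end{proof}

\subsection{A cubic form and partners}

By a \emph{triple} we mean $a=(a_1,a_2,a_3)\in\Z^3$ with $a_1+a_2+a_3=0$. Put $\|a\|=\max|a_i|$, $\Pi(a)=a_1a_2a_3$ and
\[F_n(a)=a_1^3+na_1^2a_3+(n-1)a_1a_3^2+a_3^3.\]
Then
\begin{equation}\label{eq:FG}
F_n(a)=G(a)-\bigl(n-\tfrac52\bigr)\Pi(a),\qquad G(a)=-a_2^3-\tfrac12a_1^2a_3-\tfrac32a_1a_3^2.
\end{equation}
If $\alpha=\min|a_i|$, then $\alpha\leq\|a\|/2$ and
\begin{equation}\label{eq:Pi}
|\Pi(a)|=\alpha\,\|a\|\,(\|a\|-\alpha).
\end{equation}
Since $|G(a)|\leq3\|a\|^3$, every triple with $\Pi(a)\neq0$ satisfies
\begin{equation}\label{eq:est}
\|a\|^2\leq2|\Pi(a)|,\qquad |G(a)|\leq6\|a\|\,|\Pi(a)|,\qquad |F_n(a)|\geq(T-6\|a\|)\,|\Pi(a)|.
\end{equation}
In particular,
\begin{equation}\label{eq:est2}
|\Pi(a)|\leq1.02\,|F_n(a)|/T\qquad\text{if }\|a\|\leq T/600.
\end{equation}

If a covector $\phi$ and a vector $v$ satisfy $\phi v=0$, then by \eqref{eq:sum} we have a triple
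\[\langle\phi|v\rangle=(\phi U_1v,\ \phi U_2v,\ \phi U_3v).\]
The \emph{triples of a pair} $(v,w)$ of independent vectors are $a=\langle v\wedge w|v\rangle$ and $b=\langle v\wedge w|w\rangle$. That is,
\[a_i=[v,w,U_iv],\qquad b_i=[v,w,U_iw].\]

\begin{lemma}\label{lem:identities}
\begin{enumerate}
\item If $\phi v=0$, then $N^*(\phi)N(v)=|F_n(\langle\phi|v\rangle)|$.
\item $N^*(v\wedge Av)=N(v)^2$, and $\nu(A)\leq\nu^*(A)^2$.
\item If $a,b$ are the triples of $(v,w)$, then $N^*(v\wedge w)=|a_ib_j-a_jb_i|\leq\|a\|\,\|b\|$ for all $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $s_r=\phi A^rv$. Then $N^*(\phi)N(v)$ is the absolute value of the determinant of $(s_{i+j})_{-1\leq i,j\leq1}$. Since $s_0=0$, this is $|s_{-2}s_1^2+s_{-1}^2s_2|$. From $f_n(A)=0$ we get $s_2=ns_1+s_{-1}$ and $s_{-2}=s_1+(n-1)s_{-1}$. Substituting gives the formula.

(2) The triple $\langle v\wedge Av|v\rangle$ is $\pm N(v)(1,-1,0)$, so (1) gives the equality. It implies $\nu^*(A)\leq\nu(A)^2$, which we apply to $A^{\mathsf t}$.

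(3) For rows $\psi,\psi'$ we have $\det(v\wedge w,\psi,\psi')=(\psi v)(\psi'w)-(\psi w)(\psi'v)$. Taking $\psi=(v\wedge w)A^{-1}$ and $\psi'=(v\wedge w)A$ gives the equality for $(i,j)=(1,3)$. The other cases follow because triples have sum zero. The region $\|a\|\leq1$ in the plane of real triples is a hexagon whose vertices are the permutations of $(1,-1,0)$. On pairs of vertices the bilinear form $a_1b_3-a_3b_1$ takes only the values $0,\pm1$. This gives the inequality.
\end{proof}

\begin{definition}
Independent vectors $v,w$ are \emph{$Y$-partners} if their triples satisfy $0<|a_ib_j|\leq Y$ for some $i\neq j$. We refer to $4$-partners simply as \emph{partners}.
\end{definition}

\begin{lemma}\label{lem:partners}
\begin{enumerate}
\item Being partners is a symmetric relation, and is preserved when the same unit is applied to both vectors. If $tw$ is a partner of $v$, where $w$ is a vector and $t\in\Z$, then so is $w$.
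\item A vector which has a partner has content at most $4$.
\item If $A'$ is obtained from $A$ by a move along $v$, then $v$ has a partner with respect to $A$ if and only if it has one with respect to $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Exchanging $v$ and $w$, applying a unit, and multiplying $w$ by $t$ change $(a,b)$ into $(-b,-a)$, $\pm(a,b)$ and $(ta,t^2b)$, respectively.

(2) The lattice $\Z w+\Z U_jw$ is the image of $\Z w+\Z Aw$ under a unit. So the content of $w$ divides $w\wedge U_jw$, and hence divides $b_j$.

(3) Let $A'=\Delta_v^kA$. Let $a,b$ and $a',b'$ be the triples of $(v,w)$ with respect to $A$ and $A'$. By Lemma~\ref{lem:moves}(1), $a'=a$. Since $[v,Av,Aw]=a_1$ and $[v,Av,w]=-a_3$,
\[A'w=Aw+ka_1(Av-v),\qquad A'^{-1}w=A^{-1}w+ka_3(v-A^{-1}v).\]
Hence $b'=b+ka_1a_3(-1,0,1)$. For any given $j$ we can therefore write $b_j'=b_j+ra_j$ with $r\in\Z$. The triples of $(v,w-rv)$ with respect to $A'$ are $a$ and $b'-ra$, and the $j$th entry of the latter is $b_j$. This proves one implication, and the other follows by reversing the move.
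\end{proof}

\subsection{Eigenvalues and units}

Assume in this subsection that $T\geq10^{12}$. The polynomial $f_n(x)=x(x-1)(x-n+1)-1$ changes sign between $0.999/n$ and $1.001/n$, between $1-0.999/n$ and $1-1.001/n$, and between $n-1$ and $n$. Call the corresponding roots $\theta_1,\theta_2,\theta_3$. Then $V=\prod_{i<j}|\theta_i-\theta_j|$ satisfies
\[0.99\,T^2\leq V\leq1.01\,T^2.\]
Up to a factor of at most $1.01$ in each entry, the absolute values of the eigenvalues of $A$, $A-I$ and $I-A^{-1}$ are
\[(T^{-1},1,T),\qquad(1,T^{-1},T),\qquad(T,T^{-1},1).\]
Thus $\mathcal B$ realizes all six orderings of $T^{-1},1,T$. Also, the absolute values of the eigenvalues of each $U_i$ have sum at most $1.02\,T$.

Choose coordinates on $\R^3$ in which $A$ is diagonal and $\Z^3$ has covolume $V$. All units are diagonal in these coordinates. Writing $\hat v_j$ and $\hat\phi_j$ for the coordinates of $v$ and $\phi$, we have
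\begin{equation}\label{eq:coords}
|[x,y,z]|=|\det(\hat x,\hat y,\hat z)|/V,\qquad N(v)=|\hat v_1\hat v_2\hat v_3|,\qquad N^*(\phi)=V^2|\hat\phi_1\hat\phi_2\hat\phi_3|.
\end{equation}
Call $\xi\in(\R\smallsetminus0)^3$ \emph{balanced} if $\max|\xi_j|\leq2T\min|\xi_j|$. In that case $(\xi_j^{-1})$ is balanced too, and
\begin{equation}\label{eq:balanced}
\max|\xi_j|^3\leq4T^2|\xi_1\xi_2\xi_3|.
\end{equation}

\begin{lemma}\label{lem:balance}
Every $\xi\in(\R\smallsetminus0)^3$ becomes balanced after coordinatewise multiplication by the eigenvalues of a suitable unit.
\end{lemma}

\begin{proof}
Let $g_1\geq g_2\geq g_3$ be the numbers $|\xi_j|$, and suppose that $r=g_1/g_3>2T$. An element of $\mathcal B$ changes them into $g_1/T$, $g_2$, $Tg_3$, up to factors of at most $1.01$. The quotient of any two of these three numbers is at most $\max(T,r/T)\leq r/2$. So the new ratio is less than $0.6\,r$, and we can iterate.
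\end{proof}

\section{Vectors and covectors of small norm}\label{sec:small}

\subsection{Small covectors persist under descent}

\begin{lemma}\label{lem:orth}
Suppose that $T\geq10^{12}$ and $N^*(\phi)N(v)\leq10^{-4}T^2$. Then there is a unit $E$ such that $\phi Ev=0$ and the triple $a=\langle\phi|Ev\rangle=\langle\phi E|v\rangle$ satisfies either $\Pi(a)=0$, or
\[\|a\|\leq\sqrt T/50\quad\text{and}\quad|\Pi(a)|\leq1.02\,N^*(\phi)N(v)/T.\]
\end{lemma}

\begin{proof}
After replacing $v$ by an associate, we may assume that $\xi=(\hat\phi_j\hat v_j)$ is balanced. By \eqref{eq:coords} and \eqref{eq:balanced},
\[\max|\xi_j|^3\leq4T^2\cdot10^{-4}T^2/V^2<0.075^3.\]
Hence the integer $\phi v=\xi_1+\xi_2+\xi_3$ is zero, and $\|a\|\leq0.075\cdot1.02\,T<T/12$. If $\Pi(a)\neq0$, then Lemma~\ref{lem:identities}(1) and \eqref{eq:est} give
\[10^{-4}T^2\geq|F_n(a)|\geq T|\Pi(a)|/2\geq T\|a\|^2/4.\]
So $\|a\|\leq\sqrt T/50$, and \eqref{eq:est2} gives the bound on $\Pi(a)$.
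\end{proof}

\begin{proposition}\label{prop:covector}
Suppose that $T(A)\geq10^{12}$ and $\nu^*(A)\leq10^6$. If $A'$ is obtained from $A$ by a move and $T(A')\leq T(A)$, then $\nu^*(A')\leq\nu^*(A)$.
\end{proposition}

\begin{proof}
Let the move be along $v$, and put $d=N(v)$ and $n'=\tr A'$. By Lemma~\ref{lem:moves}(2), $d\leq2T$. Choose $\phi$ of norm $\kappa=\nu^*(A)$. Lemma~\ref{lem:orth} applies, and we replace $\phi$ by $\phi E$. By Lemma~\ref{lem:moves}(1), the triple $a=\langle\phi|v\rangle$ is the same for $A$ and for $A'$. So if $\kappa'$ is the norm of $\phi$ with respect to $A'$, then
\[\kappa d=|F_n(a)|,\qquad\kappa'd=|F_{n'}(a)|.\]
If $\Pi(a)=0$, then $\kappa'=\kappa$ by \eqref{eq:FG}. Otherwise,
\[2|G(a)|\leq12\cdot\frac{\sqrt T}{50}\cdot\frac{1.02\cdot10^6\,d}{T}<d,\]
and hence
\[\kappa'd\leq T|\Pi(a)|+|G(a)|\leq|F_n(a)|+2|G(a)|<(\kappa+1)d.\]
Since $\kappa$ and $\kappa'$ are integers, $\kappa'\leq\kappa$.
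\end{proof}

\subsection{Two small vectors are partners}

Part (2) of the next proposition is used for Theorem~\ref{thm:A}, and part (1) for Theorem~\ref{thm:D}.

\begin{proposition}\label{prop:peak}
Suppose that $T\geq10^{12}$. Let $v,w$ be vectors of content at most $4$ such that no associate of $w$ is parallel to $v$.
\begin{enumerate}
\item Let $2\leq Y\leq T^{1/3}/2400$. If $\nu^*(A)>1000Y^5$ and $N(v),N(w)\leq YT$, then some associate of $w$ is a $5Y^2$-partner of $v$.
\item If $\nu^*(A)>10^6$, $N(v)\leq2T$ and $N(w)\leq\frac94T$, then some associate of $w$ is a partner of $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses of (2) imply those of (1) with $Y=\frac94$, so we treat both parts together. Replace $w$ by an associate for which $\xi=(\hat w_j/\hat v_j)$ is balanced. Let $a,b$ be the triples of $(v,w)$, and put $\phi=v\wedge w$ and $\kappa=N^*(\phi)\geq\nu^*(A)$.

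Let $u$ be the column of eigenvalues of $U_i$, and $\mathbf 1$ the column of ones. By \eqref{eq:coords} and \eqref{eq:balanced},
\[|a_i|=\frac{N(v)}{V}\,|\det(\mathbf 1,\xi,u)|\leq\frac{N(v)}{0.99\,T^2}\cdot2.04\,T\cdot\Bigl(\frac{4T^2N(w)}{N(v)}\Bigr)^{1/3}\leq4YT^{2/3}\leq\frac T{600}.\]
By symmetry the same bound holds for $b$. Lemma~\ref{lem:identities}(1) and \eqref{eq:est2} now give
\begin{equation}\label{eq:PiPi}
|\Pi(a)|\leq1.02\,\kappa N(v)/T,\qquad|\Pi(b)|\leq1.02\,\kappa N(w)/T.
\end{equation}

We claim that $\Pi(a)\Pi(b)\neq0$. The hypotheses of (1) are symmetric in $v$ and $w$, so it suffices to rule out $a_i=0$. In that case $\ker\phi$ is spanned by $v$ and $U_iv$. Hence it is spanned by $v_0$ and $Av_0$, where $v_0$ is the associate $U_1v$, $U_2v$ or $v$, according as $i=1$, $2$ or $3$.

Suppose that also $b_j=0$ for some $j$. Then $w$ lies on the line $\ker\phi\cap\ker\phi U_j$. This line contains $Av_0$, $(I-A)v_0$ or $v_0$, according as $j=1$, $2$ or $3$. So $w$ is parallel to an associate of $v$, which is excluded.

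Thus $\Pi(b)\neq0$. Write $\phi=r\phi_0$ with $\phi_0=v_0\wedge Av_0$ and $r\in\Q$. Then $\kappa=|r|^3N(v)^2$ by Lemma~\ref{lem:identities}(2). If $g\leq4$ is the content of $v$, then $gw\in\Z v_0+\Z Av_0$, and so $gU_jw\in\Z[A]v_0$ for all $j$. The values of $\phi_0$ on $\Z[A]v_0$ are multiples of $N(v)$. Therefore each $b_j$ is a nonzero integer multiple of $rN(v)/g$, and
\[|\Pi(b)|\geq|r|^3N(v)^3/64=\kappa N(v)/64.\]
With \eqref{eq:PiPi} this gives $N(v)\leq66Y$. Then $\nu^*(A)\leq N(v)^2\leq1000Y^5$, a contradiction. The claim follows.

Choose $i$ and $j$ so that $\alpha=|a_i|$ and $\beta=|b_j|$ are as small as possible. These are positive integers. By \eqref{eq:Pi}, \eqref{eq:PiPi} and the inequality $\kappa\leq\|a\|\,\|b\|$,
\begin{equation}\label{eq:alphabeta}
\alpha\beta\Bigl(1-\frac\alpha{\|a\|}\Bigr)\Bigl(1-\frac\beta{\|b\|}\Bigr)=\frac{|\Pi(a)\Pi(b)|}{\|a\|^2\|b\|^2}\leq1.02^2\,\frac{N(v)N(w)}{T^2}.
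\end{equation}
Both brackets are at least $\frac12$, so $\alpha\beta\leq5Y^2$ and $\alpha+\beta\leq6Y^2$. By \eqref{eq:est} and \eqref{eq:PiPi}, we have $\|a\|,\|b\|\leq\frac32\sqrt{Y\kappa}$. If $i=j$, Lemma~\ref{lem:identities}(3) would give
\[\kappa\leq\alpha\|b\|+\beta\|a\|\leq9Y^2\sqrt{Y\kappa},\]
that is, $\kappa\leq81Y^5$. Hence $i\neq j$, and (1) is proved.

In the situation of (2), the right side of \eqref{eq:alphabeta} is less than $4.7$. So $\alpha\beta\leq18$ and $\alpha+\beta\leq19$. Moreover $\|a\|\geq\kappa/\|b\|\geq\frac49\sqrt\kappa>444$, and likewise $\|b\|>444$. The product of the two brackets is therefore at least $1-19/444>0.95$. It follows that $\alpha\beta<4.7/0.95<5$, so $\alpha\beta\leq4$.
\end{proof}

\subsection{The norms of partners}

Let $a,b$ be the triples of $(v,w)$, and suppose that $a_ib_j\neq0$ with $i\neq j$. By the table in Section~\ref{sec:prelim}, there is $B\in\mathcal B$ with $B\in\pm U_i+\Z I$ and $B^{-1}\in\pm U_j+\Z I$. Put
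\[\alpha=[v,w,Bv]=\pm a_i,\qquad\beta=[w,Bv,Bw]=[v,w,B^{-1}w]=\pm b_j.\]
Define real numbers $\lambda,\mu$ by $\lambda^3=\beta/\alpha^2$ and $\mu^3=\alpha/\beta^2$, and set
\[y_{2r}=\lambda B^rv,\qquad y_{2r+1}=\mu B^rw.\]
Then $[y_r,y_{r+1},y_{r+2}]=1$ for all $r$. Hence there are real numbers $p,q,p',q'$ with
\[y_3=y_0+py_1+qy_2,\qquad y_4=y_1+q'y_2+p'y_3.\]
(These are the usual coordinates of a twisted polygon; compare \cite{OST}.)

\begin{lemma}\label{lem:pq}
With this notation, $\beta q=[v,w,Bw]$ and $\beta q'=[w,B^2v,Bw]$ are integers, and
\begin{align*}
\tr B&=p+q'+p'q,&\tr B^{-1}&=pq'-p'-q,\\
N(v)&=|\alpha^2/\beta|\,|1+pp'|,&N(w)&=|\beta^2/\alpha|\,|1+qq'|,\\
N^*(v\wedge w)&=|\alpha\beta|\,|1+pq|,&N^*(w\wedge Bv)&=|\alpha\beta|\,|1+p'q'|.
\end{align*}
\end{lemma}

\begin{proof}
The first assertion follows from $q=[y_0,y_1,y_3]$, $q'=[y_1,y_4,y_3]$ and $\lambda\mu^2=1/\beta$. In the basis $y_0,y_1,y_2$, the matrix of $B$ is
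\[\begin{bmatrix}0&1&p'\\0&p&1+pp'\\1&q&q'+p'q\end{bmatrix}.\]
From it we read off the two traces and the equality $|[y_0,By_0,B^2y_0]|=|1+pp'|$. The row $\psi=y_0\wedge y_1$ is $(0,0,1)$ in this basis, so $|\det(\psi,\psi B,\psi B^2)|=|1+pq|$. Dividing by $|\lambda|^3$ and $|\lambda\mu|^3$ gives $N(v)$ and $N^*(v\wedge w)$. The remaining two formulas follow by shifting the index $r$ by one. This replaces $(v,w)$ by $(w,Bv)$, $(\alpha,\beta)$ by $(\beta,\alpha)$ and $(p,q,p',q')$ by $(q',p',q,p)$.
\end{proof}

\begin{proposition}\label{prop:partner}
Suppose that $T\geq10^{12}$ and $\nu^*(A)>10^6$. If $v$ and $w$ are partners and $N(v)>2T$, then $N(w)\leq\frac94T$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:pq} with $|\alpha\beta|\leq4$. Let $P,Q,P',Q'$ be the absolute values of $p,q,p',q'$, and put $S=T+\frac52$. Since $|\tr B^{\pm1}|\leq S$ and $\nu^*(A)>10^6$,
\begin{equation}\label{eq:system}
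P'Q\leq S+P+Q',\qquad PQ'\leq S+P'+Q,\qquad PQ,\ P'Q'>249999.
\end{equation}

First suppose that $P,Q,P',Q'\geq40$. Then $P+Q'\leq PQ'/20$ and $P'+Q\leq P'Q/20$. Adding the first two inequalities of \eqref{eq:system} gives $P'Q+PQ'\leq\frac{40}{19}S$, so $PP'QQ'\leq(\frac{20}{19}S)^2$. Hence
\[N(v)N(w)\leq4(1+PP')(1+QQ')\leq4\Bigl(\frac{1601}{1600}\cdot\frac{20}{19}\,S\Bigr)^2<\frac92T^2,\]
and the conclusion follows.

Next suppose that $Q'<40$. Multiply the first inequality of \eqref{eq:system} by $Q'$ and use the second. This gives $P'QQ'\leq SQ'+Q'^2+S+P'+Q$, so
\[Q(P'Q'-1)\leq41S+1600+P'.\]
Multiplying by $Q'$ once more, we obtain
\[QQ'\leq\frac{1640S+64000+P'Q'}{P'Q'-1}\leq\frac S{100}+2.\]
The system \eqref{eq:system} is invariant under exchanging primed and unprimed letters, and also under exchanging the letters $P$ and $Q$. So the same bound holds for $QQ'$ if $Q<40$, and it holds for $PP'$ if $P<40$ or $P'<40$. The bound on $QQ'$ gives $N(w)\leq16(S/100+3)<T$, as required. The bound on $PP'$ gives $N(v)<T$, contrary to the hypothesis.
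\end{proof}

\section{Gompf's conjecture is false}\label{sec:false}

\subsection{Proof of Theorem~\ref{thm:A}}

We prove a slightly more general statement, which is needed again in Section~\ref{sec:count}.

\begin{definition}
A \CS matrix $A$ is \emph{terminal} if $T(A)\geq10^{12}$, $\nu^*(A)>10^6$, and every admissible vector has norm greater than $2T(A)$ and has no partner.
\end{definition}

\begin{theorem}\label{thm:terminal}
If $A$ is terminal, and $A'$ is Gompf equivalent but not similar to $A$, then $T(A')>T(A)$.
\end{theorem}

\begin{proof}
Conjugation carries moves to moves. So there is a chain $A=A^{(0)},A^{(1)},\dots,A^{(r)}$ in which $A^{(l)}$ is obtained from $A^{(l-1)}$ by a move along a vector $v_l$, and $A^{(r)}$ is similar to $A'$. Take $r\geq1$ minimal. Then $v_{l+1}$ is not an associate of $v_l$ with respect to $A^{(l)}$. Otherwise, by Lemma~\ref{lem:moves}(1) and~(3), we could merge or cancel two consecutive moves after conjugating the rest of the chain.

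Put $T_l=T(A^{(l)})$. We prove the following by induction for $1\leq l\leq r$.
\begin{quote}
$(*_l)$\quad We have $T_{l-1}\geq10^{12}$ and $\nu^*(A^{(l-1)})>10^6$. With respect to $A^{(l-1)}$, the vector $v_l$ has norm greater than $2T_{l-1}$ and has no partner.
\end{quote}
The statement $(*_1)$ holds because $A$ is terminal. Assume $(*_l)$. By Lemma~\ref{lem:moves}(2), we have $T_{l-1}+T_l\geq N(v_l)>2T_{l-1}$. Hence
\begin{equation}\label{eq:climb}
T_l>T_{l-1}\qquad\text{and}\qquad N(v_l)<2T_l.
\end{equation}
Proposition~\ref{prop:covector}, applied to the reverse move, shows that $\nu^*(A^{(l)})>10^6$.

Now let $l<r$, and work with respect to $A^{(l)}$. By Lemma~\ref{lem:partners}(3), $v_l$ still has no partner. Since $v_l$ is primitive, Proposition~\ref{prop:peak}(2) yields the following.
\begin{quote}
$(\dagger)$\quad If $w$ has content at most $4$ and $N(w)\leq\frac94T_l$, then $Ew=tv_l$ for a unit $E$ and an integer $t$.
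\end{quote}
The vector $v_{l+1}$ is admissible, hence primitive, and it is not an associate of $v_l$. So $(\dagger)$ shows that $N(v_{l+1})>2T_l$.

Suppose that $v_{l+1}$ has a partner $w$. Then $w$ has content at most $4$ by Lemma~\ref{lem:partners}(2), and $N(w)\leq\frac94T_l$ by Proposition~\ref{prop:partner}. By $(\dagger)$, $Ew=tv_l$. Lemma~\ref{lem:partners}(1) then shows that $Ev_{l+1}$ is a partner of $v_l$, a contradiction. This proves $(*_{l+1})$.

Thus \eqref{eq:climb} holds for $1\leq l\leq r$, and $T(A')=T_r>T_0=T(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:identities}(2), $\nu^*(A)^2\geq\nu(A)>3\cdot10^{12}$, so $\nu^*(A)>10^6$. Every vector has norm greater than $3T$, so by Proposition~\ref{prop:partner} no vector has a partner. Hence $A$ is terminal, and Theorem~\ref{thm:terminal} applies. For the last sentence of the theorem, note that $T(A_0)=\frac12$, and that of two matrices it is impossible for each to have larger height than the other.
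\end{proof}

\subsection{Proof of Corollary~\ref{cor:B}}\label{subsec:example}

Put
\[c_0=7m+3,\qquad e=7m^2+5m+1,\qquad c=c_0+me,\qquad d=7+m(2c_0-1)+m^2e.\]
Then $c_0^2-c_0+1=7e$, and therefore $-f_{c+2}(c)=c^2-c+1=de$. Expanding, we find
\[L_m=\begin{bmatrix}0&e&c-1\\0&c&d\\1&0&2\end{bmatrix}=X_{c,d,c+2}.\]

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The height $T=c-\frac12$ satisfies $10^{12}<me<T<(m+1)e$, and it increases strictly with $m$. By Theorem~\ref{thm:A}, it suffices to prove that $\nu(L_m)>3T$.

Suppose that $N(w)\leq3T$. For $\phi=(0,0,1)$ we have $\phi L_m=(1,0,2)$ and $\phi L_m^{-1}=(-c,e,0)$, so $N^*(\phi)=e$. Thus $N^*(\phi)N(w)<3T^2/m<10^{-4}T^2$. We apply Lemma~\ref{lem:orth} and replace $w$ by $Ew$. Then $w=(x,y,0)^{\mathsf t}$ and
\[a=\langle\phi|w\rangle=\bigl(-cx+ey,\ (c-1)x-ey,\ x\bigr).\]
Since $c\equiv c_0$ and $c_0^2\equiv c_0-1$ modulo $e$,
\begin{equation}\label{eq:cyclic}
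a_{i+1}+c_0a_i\equiv0\pmod e\qquad\text{for all }i\in\Z/3.
\end{equation}

If $\Pi(a)=0$, then by \eqref{eq:cyclic} all entries of $a$ are divisible by $e$. So $eN(w)=|F_{c+2}(a)|$ is divisible by $e^3$. This gives $N(w)\geq e^2>3(m+1)e>3T$, a contradiction.

If $\Pi(a)\neq0$, then Lemma~\ref{lem:orth} gives $|\Pi(a)|\leq3.06\,e$. By \eqref{eq:est}, $\|a\|^2<7e<c_0^2$. So the left side of \eqref{eq:cyclic} is nonzero, and $e<c_0(|a_i|+1)$ for every $i$. Since $e>mc_0$, we get $|a_i|\geq m$. Then $|\Pi(a)|\geq m^3>3.06\,e$, again a contradiction.
\end{proof}

\section{Counting ideal classes and Gompf equivalence classes}\label{sec:count}

In this section, implied constants depend only on the exponents $s$ and $\eta$.

\subsection{Proof of Theorem~\ref{thm:C}}

Given a cubic polynomial with coprime integer coefficients, let $\rho(d)$ be its number of roots modulo $d$. This function is multiplicative, and $\rho(\ell^j)\leq3\ell^{j-1}$ for primes $\ell$. So for $s>1$,
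\begin{equation}\label{eq:rho}
\sum_{d\geq1}\frac{\rho(d)}{d^s}\leq\prod_\ell\Bigl(1+\frac{3\ell^{-s}}{1-2^{1-s}}\Bigr)<\infty.
\end{equation}
The bound does not depend on the polynomial.

\begin{lemma}\label{lem:count}
For $s>1$ and $M\geq1$, there are $O(M^s)$ similarity classes of trace $n$ with $\nu\leq M$, uniformly in $n$. The same holds for $\nu^*$.
\end{lemma}

\begin{proof}
Let $v_1$ be a primitive vector of norm at most $M$. Extend it to a basis $v_1,v_2,v_3$ of $\Z^3$ such that $Av_1\in\Z v_1+\Z v_2$. After changing signs, $A$ takes the form
\[\begin{bmatrix}c'&x&y\\e&u&z\\0&d&c\end{bmatrix},\qquad d,e>0,\qquad e^2d=N(v_1)\leq M.\]
Here $e\mid f_n(c')$ and $d\mid f_n(c)$. By adding a multiple of $v_1$ to $v_2$, then of $v_2$ to $v_3$, and then of $v_1$ to $v_3$, we arrange in turn that $0\leq c'<e$, $0\leq c<d$ and $0\leq z<e$. The three coefficients of the characteristic polynomial now determine $u$, $x$ and $y$, in this order. So the number of classes is at most
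\[\sum_{e^2d\leq M}e\,\rho(e)\rho(d)\leq M^s\sum_e\frac{\rho(e)}{e^{2s-1}}\sum_d\frac{\rho(d)}{d^s}\ll M^s,\]
where $\rho$ refers to $f_n$. The statement for $\nu^*$ follows by transposing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $T\geq10^{12}$. By Lemma~\ref{lem:count}, only $O(T^{1+\eta})$ classes of trace $n$ have $\nu\leq3T$. By Minkowski's theorem, the cube $|\hat v_j|\leq V^{1/3}$ contains a vector. So every class has $\nu\leq V$, and Lemma~\ref{lem:count} shows that there are $O(T^{2+\eta})$ classes in all.

For the lower bound, let $\mathcal O=\Z[\Theta_n]$, with fraction field $K$, conductor $\mathfrak f$ and index $\iota=[\mathcal O_K:\mathcal O]$. Let $h_K$, $R_K$ and $D_K$ be the class number, regulator and discriminant of $K$, so that $V=\iota\sqrt{D_K}$. The monoid $C(\mathcal O)$ contains $\operatorname{Pic}(\mathcal O)$, and by \cite[Theorem~I.12.12]{Ne},
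\[\#\operatorname{Pic}(\mathcal O)=\frac{h_KR_K}{R_K[\mathcal O_K^\times:\mathcal O^\times]}\cdot\frac{\#(\mathcal O_K/\mathfrak f)^\times}{\#(\mathcal O/\mathfrak f)^\times}.\]
The second factor is at least $\iota\prod_{\ell\mid\iota}(1-1/\ell)^3\gg\iota^{1-\eta}$. The denominator of the first factor is the regulator of $\mathcal O$. It is $O(\log^2T)$, because $\Theta_n$ and $\Theta_n-1$ are independent units whose conjugates have logarithms $O(\log T)$. Finally, the Brauer--Siegel theorem for cubic fields \cite[Chapter~XVI]{La} states that $h_KR_K\gg D_K^{(1-\eta)/2}$. Hence
\[\#C(\mathcal O)\gg V^{1-\eta}/\log^2T.\]
Since $\eta$ is arbitrary, $\#C(\mathcal O)=T^{2+o(1)}$. The remaining assertions follow from Theorem~\ref{thm:A}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

We need two more counts. The first limits the number of moves available from one matrix. The second limits the number of matrices at which a chain can have a peak.

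\begin{lemma}\label{lem:sum}
Let $T\geq10^{12}$, $Y\geq1$ and $s>1$. Then
\[\sum_vN(v)^{-s}\ll Y^{1-s}\,T^{-s}\log^2T,\]
where $v$ runs over the primitive vectors with $N(v)>YT$, up to associates.
\end{lemma}

\begin{proof}
By dyadic summation, it suffices to show that there are $O(Y\log^2T)$ such $v$ with $N(v)\leq2YT$. We may assume that $\hat v$ is balanced. Let $R_j$ be the integral power of $2$ with $|\hat v_j|\leq R_j<2|\hat v_j|$. Then $YT<R_1R_2R_3<16YT$ and $R_i/R_j<4T$. So only $O(\log^2T)$ boxes $\{|\hat x_j|\leq R_j\}$ occur. We show that each contains $O(Y)$ primitive vectors.

By \eqref{eq:coords}, any three vectors in the box satisfy $|[x,y,z]|\leq6R_1R_2R_3/V\ll Y$. Any two independent vectors in it satisfy $N^*(x\wedge y)\leq8(R_1R_2R_3)^2/V\ll Y^2$. The cube of the greatest common divisor of the entries of $x\wedge y$ divides this norm, so that divisor is $O(Y)$.

Let $W$ be the span of the vectors in the box, and $r=\dim W$. If $r=1$, the box contains at most two primitive vectors. If $r\geq2$, we have just seen that any $r$ independent vectors in the box generate a subgroup of index $O(Y)$ in $W\cap\Z^3$. Choose them with the largest index. By Cramer's rule, every vector in the box has coordinates in $[-1,1]$ with respect to them. So each coset of the subgroup contains at most $3^r$ vectors of the box.
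\end{proof}

\begin{lemma}\label{lem:countpartners}
Let $2\leq Y\leq H$ and $\eta>0$. There are $O(Y^{14}H^{1+\eta})$ similarity classes of height at most $H$ which have $Y$-partners $v,w$ with $N(w)\leq YH$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:pq}, and put $M=N(w)$. By Lemma~\ref{lem:count}, the case $M\leq Y^2$ accounts for $O(Y^4H)$ classes. So assume that $M>Y^2$, which forces $qq'\neq0$.

There are $O(Y^2)$ choices of $(i,j,\alpha,\beta)$. Fix one of them, and fix $M$. The integers $\beta q$ and $\beta q'$ have the nonzero product $\pm\alpha M-\beta^2$. By the divisor bound, there are $O(H^{\eta/2})$ choices of $(q,q')$.

These data determine the triple $b$, since $[v,w,Bw]=\beta q$ and $[v,w,B^{-1}w]=\beta$. By Lemma~\ref{lem:identities}(1), $M$ divides $F_n(b)=F_0(b)-n\Pi(b)$. Let $g\leq Y$ be the greatest common divisor of the entries of $b$. If a prime divides one entry of $b/g$, then modulo that prime $F_n(b/g)$ is, up to sign, the cube of another entry, and so is nonzero. Thus $\gcd(M,\Pi(b))$ divides $g^3$. Distinct possible values of $n$ therefore differ by at least $M/Y^3$. Since $M\leq YH$, there are $O(Y^3H/M)$ of them.

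The two trace formulas of Lemma~\ref{lem:pq} are linear equations for $p,p'$ with determinant $-(1+qq')\neq0$. So we now know the matrix of $B$, and hence of $A$, in the basis $v,w,Bv$. The lattice $\Lambda$ generated by this basis satisfies $\Lambda\subset\Z^3\subset\alpha^{-1}\Lambda$. As $(\Z/\alpha)^3$ has at most $Y^9$ subgroups, at most $Y^9$ similarity classes arise. Summing over $M\leq YH$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\mathcal G$ be a Gompf equivalence class, viewed as a set of similarity classes. It contains a progression $X_{c,d,n+kd}$, $k\in\Z$, which gives the lower bound.

For the upper bound, fix $1<s<2$. Put $\delta=(s-1)/40$, and let $T_*\geq10^{12}$ be sufficiently large in terms of $s$. Call a class $x\in\mathcal G$ of height $T$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(i)] $T<T_*$;
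\item[(ii)] $\nu^*(x)\leq1000T^{5\delta}$;
\item[(iii)] $x$ has $5T^{2\delta}$-partners $v,w$ with $N(w)\leq T^{1+\delta}$;
\item[(iv)] $x$ has an admissible vector of norm exactly $2T$;
\item[(v)] $x$ is terminal.
\end{enumerate}
Let $\mathcal E$ be the set of exceptional classes. We claim that
\begin{equation}\label{eq:exceptional}
\sum_{x\in\mathcal E}T(x)^{-s}\log^2(T(x)+2)<\infty.
\end{equation}
Finitely many classes satisfy (i), and by Theorem~\ref{thm:terminal} at most one class of $\mathcal G$ satisfies (v). By Lemmas~\ref{lem:count} and~\ref{lem:countpartners}, $O(H^{1+30\delta})$ classes of height at most $H$ satisfy (ii) or (iii), and $1+30\delta<s$. A class satisfying (iv) contains a matrix $X_{c,d,n}$ with $|d|=|2n-5|$. Then $c$ is a root modulo $d$ of the fixed polynomial $2t^3-5t^2+3t-2$, so these classes contribute a finite amount by \eqref{eq:rho}. This proves \eqref{eq:exceptional}.

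Call $y$ a \emph{child} of $x$ if it is obtained from $x$ by a move along a vector $v$ with $N(v)\geq2T(x)$. By Lemma~\ref{lem:moves}(2), a move with exponent $k$ then gives $T(y)\geq|k|N(v)/2$. Let $\sigma(x)$ be the sum of $T(y)^{-s}$ over the children of $x$. If $x$ has trace $n$, its children have the form $X_{c,d,n+kd}$ with $d\mid f_n(c)$. So $\sigma(x)$ is finite by \eqref{eq:rho}. By Lemma~\ref{lem:moves}(3),
\begin{equation}\label{eq:children}
\sigma(x)\ll\sum_vN(v)^{-s},
\end{equation}
where $v$ runs over the admissible vectors of norm at least $2T(x)$, up to associates. Lemma~\ref{lem:sum} with $Y=1$ and \eqref{eq:exceptional} now show that
\[Z_0=\sum_{x\in\mathcal E}\bigl(T(x)^{-s}+\sigma(x)\bigr)<\infty.\]

Let $x\in\mathcal G\smallsetminus\mathcal E$ have height $T$. Then $\nu^*(x)>10^6$, since (i) and (ii) fail. Suppose that all admissible vectors of $x$ had norm greater than $2T$. By Proposition~\ref{prop:partner} and the failure of (iii), none of them would have a partner, so $x$ would be terminal. As (iv) and (v) fail, there is an admissible vector $v_0$ with $N(v_0)<2T$. This has two consequences.

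First, a move along $v_0$ leads to a class of height at most $N(v_0)/2<T$. So $x$ is a child of a class of smaller height.

Second, an admissible vector $v$ with $N(v)\geq2T$ is not an associate of $v_0$. Both are primitive, so no associate of $v$ is parallel to $v_0$. By Proposition~\ref{prop:peak}(1) with $Y=T^\delta$, and the failure of (ii) and (iii), we must have $N(v)>T^{1+\delta}$. Hence \eqref{eq:children} and Lemma~\ref{lem:sum} give $\sigma(x)\ll T^{-s-\delta(s-1)}\log^2T$. Since $T_*$ is large, $\sigma(x)\leq\frac12T^{-s}$.

Let $Z(H)$ be the finite sum of $T(x)^{-s}$ over the classes $x\in\mathcal G$ of height at most $H$. The two consequences give $Z(H)\leq Z_0+\frac12Z(H)$. So $\mathcal G$ contains at most $H^sZ(H)\leq2Z_0H^s$ classes of height at most $H$. Since $s$ can be taken arbitrarily close to $1$, the theorem follows.
\end{proof}

\section{A note on transposed \CS matrices}\label{sec:transpose}

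The symmetry $n\leftrightarrow5-n$ of Kim and Yamada respects Gompf equivalence \cite[Section~3]{KY}. Transposition is another symmetry of the set of \CS matrices, and it behaves differently.

\begin{theorem}
For every $m\geq1$, the matrix $L_m^{\mathsf t}$ is Gompf equivalent to $A_0$. Consequently, transposition does not preserve Gompf equivalence.
\end{theorem}

\begin{proof}
Write $\sim_S$ for similarity, and $\sim_G$ for the replacement of $X_{c,d,n}$ by $X_{c,d,n+kd}$. Let $e_1,e_2,e_3$ be the standard basis. In the basis $(e_3,e_2,X_{c,d,n}^{\mathsf t}e_3)$, the matrix $X_{c,d,n}^{\mathsf t}$ has the shape \eqref{eq:standard}, and we find
\[X_{c,d,n}^{\mathsf t}\sim_SX_{c,\,-f_n(c)/d,\,n}.\]
It follows that $X_{c,d,n}\sim_SX_{c',d',n}$ whenever $f_n(c)/d$ and $f_n(c')/d'$ are the same integer and this integer divides $c-c'$. This similarity also appears in the proof of \cite[Theorem~3.4]{G2}.

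In the notation of Section~\ref{subsec:example}, we have
\[-f_{7m+5}(c_0)=7e,\quad-f_{7m+5}(3)=7(6m+1),\quad-f_{m+4}(3)=6m+1,\quad-f_{m+4}(1)=1.\]
Therefore
\begin{align*}
L_m^{\mathsf t}\sim_SX_{c_0,e,c+2}&\sim_GX_{c_0,e,7m+5}\sim_SX_{3,6m+1,7m+5}\\
&\sim_GX_{3,6m+1,m+4}\sim_SX_{1,1,m+4}\sim_GA_0.
\end{align*}
Since $A_0^{\mathsf t}\sim_SA_0$, the second assertion follows from Corollary~\ref{cor:B}.
\end{proof}

\end{document}
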